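\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Thmint}{Theorem}
\renewcommand{\theThmint}{\Alph{Thmint}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cs}{C$^\ast$}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rca}[1]{\rtimes_{\mathrm{r},#1}}
\newcommand{\Int}[2]{\mathrm{Int}(#1\subset #2)}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ot}{\mathcal{O}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Cr}{\mathrm{C}^\ast_{\mathrm r}}
\DeclareMathOperator{\spa}{span}
\newcommand{\cspa}{\mathop{\overline{\mathrm{span}}}}

\title[Crossed product splitting via Cuntz pairs]{An elementary proof of the crossed product splitting theorem via Cuntz pairs}
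\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B\subset A$ be a \Cs-irreducible, centrally $\Gamma$-free inclusion, where $\Gamma$ has the approximation property. Suzuki proved that every \Cs-algebra between $B$ and $A\rtimes_{\mathrm r}\Gamma$ becomes a twisted crossed product once it is tensored with $\Ot$. We give a short, self-contained proof, in which the implementing unitaries are written down by a formula and checked from the Cuntz relations. Pure infiniteness, K-theory, tensor splitting and $\Ot$-absorption are not used. The same formula proves the twisted and non-unital version, with separability relaxed to $\sigma$-unitality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symmetry of an operator algebra inclusion $B\subset A$ is reflected in its lattice $\Int{B}{A}$ of intermediate algebras. This lattice can be computed only for special classes of inclusions. The following results form the background of this article.

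\smallskip\noindent
(1) {\bf Tensor products.} Intermediate algebras of tensor product inclusions are described by Ge--Kadison \cite{GK} for von Neumann algebras, and by Zacharias \cite{Zac01} and Zsid\'o \cite{Zsi} for \Cs-algebras.

\noindent
(2) {\bf Galois correspondences.} For an outer action of a discrete group on a factor or a unital simple \Cs-algebra, the algebras between the coefficient algebra and the crossed product come from subgroups (Izumi--Longo--Popa \cite{ILP}, Cameron--Smith \cite{CS}). Kwa\'sniewski--Meyer \cite{KM} recently extended this to all regular \Cs-irreducible inclusions, using Fell bundles.

\noindent
(3) {\bf Crossed product inclusions.} For a centrally $\Gamma$-free inclusion, the algebras between the two crossed products come from invariant intermediate algebras (Suzuki \cite{SuzCMP}; for \Cs-algebras, $\Gamma$ is assumed to have the approximation property).
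\smallskip

In \cite{Suz}, Suzuki brought (2) and (3) together in the theorem below, which makes no regularity assumption. Our aim is to give an elementary proof of it. The terminology is recalled in Section \ref{section:Prelim}.

\begin{Thmint}[Suzuki \cite{Suz}]\label{Thmint:A}
Suppose that the discrete group $\Gamma$ has the approximation property $($AP$)$, and that the inclusion $B\subset(A,\alpha)$ of unital $\Gamma$-\Cs-algebras is \Cs-irreducible and centrally $\Gamma$-free. Let $C\in\Int{B}{A\rca{\alpha}\Gamma}$ and put $D:=C\cap A$. Then
\[\Ot\otimes C=(\Ot\otimes D)\rca{{}^\fu\alpha,\mathrm{d}\fu}\Lambda\]
for a subgroup $\Lambda<\Gamma$ and an $(\Ot\otimes D,\Lambda)$-respecting map $\fu\colon\Lambda\to(\Ot\otimes A)^{\mathrm u}$.
\end{Thmint}

Two things have to be shown. First, $C$ is the closed span of its homogeneous parts $C_s:=C\cap As$. Second, each nonzero $\Ot\otimes C_s$ contains a unitary.

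The proof in \cite{Suz} settles the second point by structure theory. It passes to an inclusion all of whose intermediate algebras are simple and $\Ot$-absorbing; behind this reduction are the tensor splitting theorem and the isomorphism $\Ot\otimes\Ot\cong\Ot$. It then uses that such algebras are purely infinite (Kirchberg, see \cite{Rorbook}), that their K$_0$-groups vanish, and that K$_0$ classifies their nonzero projections (Cuntz \cite{Cun}).

We replace all of these results by a computation with the generators $S_1,S_2$ of $\Ot$. The simplicity of $D$ directly gives an isometry $v_s$ in each nonzero $\Ot\otimes C_s$. Put
\[a_s:=v_sS_1,\qquad b_s:=v_sS_2v_s^\ast+1-v_sv_s^\ast.\]
These two elements again satisfy the Cuntz relations, but their degrees are $s$ and $e$. Therefore
\[a_s\,b_{s^{-1}}^\ast+b_s\,a_{s^{-1}}^\ast\]
is a unitary of degree $s$. This formula is an explicit, graded form of Pe{\l}czy\'nski's decomposition method \cite{Pel}: if $X\cong X\oplus X$, $Y\cong Y\oplus Y$, and each is a summand of the other, then $X\cong X\oplus Y\cong Y$. Similar manipulations of projections go back to \cite{Cun}.

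For the first point, the ideas are Suzuki's. We use the same averaging maps as \cite{SuzCMP}, \cite{Suz}, but replace the iterated approximation by one inequality between distances. The AP enters through the Fej\'er type argument of \cite{Suz17}, which we reproduce. The proof of Theorem \ref{Thmint:A} thus consists of Lemma \ref{Lem:Fejer} and Section \ref{section:proof}.

The same formula also gives the general form of the theorem.

\begin{Thmint}\label{Thmint:B}
Suppose that $\Gamma$ has the AP, and let $(\alpha,\fw)$ be a cocycle action of $\Gamma$ on a \Cs-algebra $A$. Let $B\subset A$ be \Cs-irreducible and centrally $\Gamma$-free, with $B$ $\sigma$-unital. Let $C\in\Int{B}{A\rca{\alpha,\fw}\Gamma}$ and put $D:=C\cap A$. Then
\[\Ot\otimes C=(\Ot\otimes D)\rca{{}^\fu\alpha,{}^\fu\fw}\Lambda\]
for a subgroup $\Lambda<\Gamma$ and an $(\Ot\otimes D,\Lambda)$-respecting map $\fu\colon\Lambda\to\cM(\Ot\otimes A)^{\mathrm u}$.
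\end{Thmint}

For separable algebras this is Theorem 4.4 of \cite{Suz}. The proof there uses, in addition, corner cocycle actions, the stabilization trick \cite{PR}, and the structure of non-unital purely infinite simple algebras (cf.~\cite{Zha}). The proof in Section \ref{section:general} needs none of these.

\section{Preliminaries}\label{section:Prelim}

We allow cocycle actions and non-unital algebras from the start, so that nothing has to be proved twice. For Theorem \ref{Thmint:A} alone, one may take $A$ unital, $\fw=1$ and $\tilde s=s$ throughout.

\subsection{Notations}
\begin{itemize}
\item $\Gamma$ is a discrete group with unit $e$, and $\lambda$ is its left regular representation.
\item $\cM(A)$ is the multiplier algebra of $A$, and $\cM(A)^{\mathrm u}$ is its unitary group. If $D\subset A$ is non-degenerate, we identify $\cM(D)$ with the set of $m\in\cM(A)$ such that $mD\cup Dm\subset D$.
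\item Tensor products of \Cs-algebras are minimal. For a closed subspace $X$ of a \Cs-algebra, $\Ot\otimes X$ is the closed span of the elementary tensors.
\item A \emph{Cuntz pair} in a unital \Cs-algebra is a pair $(a,b)$ with
\[a^\ast a=b^\ast b=aa^\ast+bb^\ast=1.\]
These relations force $a^\ast b=0$. We write $(S_1,S_2)$ for the Cuntz pair generating $\Ot$, and put $T_i:=S_2^{i-1}S_1$ for $i\geq1$. Then $T_i^\ast T_j=\delta_{i,j}1$.
\end{itemize}

\subsection{Twisted crossed products and their subalgebras}
Let $(\alpha,\fw)$ be a cocycle action of $\Gamma$ on $A$ (see \cite{PR}). We write
\[\cA:=A\rca{\alpha,\fw}\Gamma\]
for the reduced twisted crossed product. Its canonical unitaries $\tilde s\in\cM(\cA)$ satisfy
\[\tilde e=1,\qquad \tilde s a\tilde s^\ast=\alpha_s(a),\qquad \tilde s\,\tilde t=\fw_{s,t}\,\widetilde{st}.\]
The subspaces $A\tilde s$ have dense span in $\cA$, and there is a faithful conditional expectation $\E\colon\cA\to A$ which vanishes on $A\tilde s$ for $s\neq e$. The existence of such an expectation singles out $\cA$ among the \Cs-completions of the algebraic twisted crossed product. We put $\E_s(x):=\E(x\tilde s^\ast)$.

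\begin{Def}[\cite{Suz}]
Let $D\subset A$ be a non-degenerate \Cs-subalgebra and let $\Lambda<\Gamma$. A map $\fu\colon\Lambda\to\cM(A)^{\mathrm u}$ is \emph{$(D,\Lambda)$-respecting} if the unitaries $U_s:=\fu_s\tilde s$ satisfy
\[U_sDU_s^\ast=D,\qquad U_sU_tU_{st}^\ast\in\cM(D)\qquad(s,t\in\Lambda).\]
\end{Def}

Our maps will also satisfy $\fu_e=1$. The formulas
\[{}^\fu\alpha_s:=\mathrm{Ad}(U_s)|_D,\qquad {}^\fu\fw_{s,t}:=U_sU_tU_{st}^\ast=\fu_s\alpha_s(\fu_t)\fw_{s,t}\fu_{st}^\ast\]
then define a cocycle action of $\Lambda$ on $D$. When $\fw=1$, one writes $\mathrm d\fu$ for ${}^\fu\fw$. The span of the spaces $DU_s$ is a copy of the algebraic twisted crossed product, and $\E$ restricts to a faithful conditional expectation from its closure onto $D$ which vanishes on $DU_s$ for $s\neq e$. This gives the identification
\begin{equation}\label{eq:sub}
D\rca{{}^\fu\alpha,{}^\fu\fw}\Lambda=\cspa\{DU_s:s\in\Lambda\}\subset\cA.
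\end{equation}
In Theorems \ref{Thmint:A} and \ref{Thmint:B}, these conventions are applied to the cocycle action $(\id\otimes\alpha,1\otimes\fw)$ on $\Ot\otimes A$, whose reduced crossed product is $\Ot\otimes\cA$.

\subsection{The approximation property}
For a finitely supported function $\varphi$ on $\Gamma$, let $m_\varphi$ be the completely bounded map on $\Cr(\Gamma)$ with $m_\varphi(\lambda_s)=\varphi(s)\lambda_s$. We use the AP of Haagerup--Kraus \cite{HK} in the following standard form (see Section 12.4 of \cite{BO}, or Section 2.2 of \cite{Suz17}): there is a net $(\varphi_i)_i$ of finitely supported functions such that
\[(\id_Q\otimes m_{\varphi_i})(y)\to y\quad\text{in norm for all }y\in Q\otimes\Cr(\Gamma),\]
where $Q=\mathbb B(\ell^2(\mathbb N))$. The same then holds for every \Cs-algebra $Q$. Indeed, each $y$ lies in $Q_0\otimes\Cr(\Gamma)$ for a separable $Q_0\subset Q$, and $Q_0$ embeds into $\mathbb B(\ell^2(\mathbb N))$.

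The next argument comes from Proposition 3.4 of \cite{Suz17}, where the idea is attributed to Zacharias \cite{Zac06}. See also \cite{CN}.

\begin{Lem}\label{Lem:Fejer}
If $\Gamma$ has the AP, then every $x\in\cA$ lies in the closed span of $\{\E_s(x)\tilde s:s\in\Gamma\}$.
\end{Lem}
\begin{proof}
Take a faithful regular representation of $\cA$ on $\fH\otimes\ell^2(\Gamma)$, so that $A\tilde s$ maps $\fH\otimes\delta_t$ into $\fH\otimes\delta_{st}$. Let $P_t$ be the projection onto $\fH\otimes\delta_t$, and consider the unitary $W:=\sum_tP_t\otimes\lambda_t$. The isometric map $\Delta(x):=W(x\otimes1)W^\ast$ sends $a\tilde s$ to $a\tilde s\otimes\lambda_s$. Hence it maps $\cA$ into $\cA\otimes\Cr(\Gamma)$, and
\[\Delta\Big(\sum_s\varphi_i(s)\E_s(x)\tilde s\Big)=(\id\otimes m_{\varphi_i})(\Delta(x))\to\Delta(x).\qedhere\]
\end{proof}

\subsection{Central freeness and \Cs-irreducibility}
Let $B\subset A$ be a non-degenerate \Cs-subalgebra with $\alpha_t(B)=B$ for all $t\in\Gamma$. The inclusion is \emph{centrally $\Gamma$-free} \cite{SuzCMP} if, for all $t\neq e$, $a,b\in A$ and $\epsilon>0$, there are $\xi_1,\ldots,\xi_n\in B$ with
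\begin{equation}\label{eq:cf}
\Big\|\sum_i\xi_i^\ast\xi_i\Big\|\leq1,\quad
\Big\|\sum_i\xi_i^\ast a\xi_i-a\Big\|<\epsilon,\quad
\Big\|\sum_i\xi_i^\ast b\,\alpha_t(\xi_i)\Big\|<\epsilon.
\end{equation}
The definition in \cite{Suz} allows norm convergent series; truncating them shows that it is equivalent to this one.

The inclusion is \emph{\Cs-irreducible} \cite{RorIrr} if every \Cs-algebra between $B$ and $A$ is simple.

\section{Proof of Theorem \ref{Thmint:A}}\label{section:proof}

We need two lemmas. The first is Lemma 3.1 of \cite{Suz}, stated for bimodules.

\begin{Lem}\label{Lem:coeff}
Let $B\subset A$ be centrally $\Gamma$-free, and let $X\subset\cA$ be a closed $B$-bimodule. Then $\E_s(X)\tilde s\subset X$ for all $s\in\Gamma$.
\end{Lem}
\begin{proof}
Since $X\tilde s^\ast$ is again a closed $B$-bimodule, we may assume $s=e$. Write $d$ for the distance to $X$. It suffices to show that
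\[d(\E(x))\leq d(x)\qquad(x\in\cA).\]
By continuity we may assume $x=\sum_{t\in F}a_t\tilde t$, where $F\ni e$ is finite. We use induction on $|F|$, the case $F=\{e\}$ being trivial.

Take $t\in F\setminus\{e\}$ and $\epsilon>0$, and choose $\xi_i$ as in \eqref{eq:cf} for $a=a_e$ and $b=a_t$. The contraction $\Phi:=\sum_i\xi_i^\ast(\,\cdot\,)\xi_i$ preserves $X$ and every $A\tilde r$, and $\|\Phi(a_t\tilde t)\|<\epsilon$. The induction hypothesis applies to $y:=\Phi(x-a_t\tilde t)$, and $\E(y)=\Phi(a_e)$ is within $\epsilon$ of $\E(x)$. Hence
\[d(\E(x))-\epsilon\leq d(\E(y))\leq d(y)\leq d(\Phi(x))+\epsilon\leq d(x)+\epsilon.\]
Now let $\epsilon\to0$.
\end{proof}

The second lemma takes the place of the structure theory. We call a family $(M_s)_{s\in\Gamma}$ of subspaces of a \Cs-algebra \emph{graded} if $M_sM_t\subset M_{st}$ and $M_s^\ast=M_{s^{-1}}$ for all $s,t\in\Gamma$.

\begin{Lem}\label{Lem:pair}
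Let $(M_s)_{s\in\Gamma}$ be a graded family in a unital \Cs-algebra such that $M_e$ contains a Cuntz pair. If both $M_s$ and $M_{s^{-1}}$ contain an isometry, then $M_s$ contains a unitary.
\end{Lem}
\begin{proof}
Let $(R_1,R_2)$ be a Cuntz pair in $M_e$; in particular $1\in M_e$. For an isometry $v\in M_s$, put $q:=1-vv^\ast$ and
\[a:=vR_1\in M_s,\qquad b:=vR_2v^\ast+q\in M_e.\]
Since $qv=0$, we have $a^\ast a=1$, $b^\ast b=vv^\ast+q=1$, and
\[aa^\ast+bb^\ast=v(R_1R_1^\ast+R_2R_2^\ast)v^\ast+q=1.\]
So $(a,b)$ is a Cuntz pair. In the same way we get a Cuntz pair $(a',b')$ with $a'\in M_{s^{-1}}$ and $b'\in M_e$. Then $U:=ab'^\ast+ba'^\ast\in M_s$ satisfies
\[U^\ast U=b'b'^\ast+a'a'^\ast=1,\qquad UU^\ast=aa^\ast+bb^\ast=1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thmint:A}]
Put
\begin{equation}\label{eq:def}
C_s:=C\cap A\tilde s,\qquad Y_s:=\Ot\otimes C_s,\qquad\Lambda:=\{s\in\Gamma:C_s\neq\{0\}\}.
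\end{equation}
Both families are graded, $Y_e=\Ot\otimes D$, and $e\in\Lambda=\Lambda^{-1}$. By Lemmas \ref{Lem:Fejer} and \ref{Lem:coeff}, the spaces $C_s$ have dense span in $C$. Hence
\begin{equation}\label{eq:span}
\Ot\otimes C=\cspa\{Y_s:s\in\Lambda\}.
\end{equation}

Let $s\in\Lambda$. Then $\spa C_s^\ast C_s$ is a nonzero algebraic ideal of the unital simple \Cs-algebra $D$, so $1=\sum_{i=1}^nx_i^\ast y_i$ for some $x_i,y_i\in C_s$. The elements
\begin{equation}\label{eq:col}
x:=\sum_iT_i\otimes x_i,\qquad y:=\sum_iT_i\otimes y_i
\end{equation}
of $Y_s$ satisfy $x^\ast y=1$. Thus $y^\ast y$ is invertible in $Y_e$, and $y(y^\ast y)^{-1/2}$ is an isometry in $Y_s$. Since $\Lambda=\Lambda^{-1}$, Lemma \ref{Lem:pair} gives a unitary $U_s\in Y_s$ for every $s\in\Lambda$. We take $U_e=1$.

For $s,t\in\Lambda$ we have $0\neq U_sU_t\in Y_{st}$, so $\Lambda$ is a subgroup. The grading also gives
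\begin{equation}\label{eq:rel}
Y_s=Y_eU_s,\qquad U_sY_eU_s^\ast=Y_e,\qquad U_sU_tU_{st}^\ast\in\cM(Y_e),
\end{equation}
where for the first equality we write $z\in Y_s$ as $(zU_s^\ast)U_s$. By the last two relations, $\fu_s:=U_s(1\otimes\tilde s)^\ast\in(\Ot\otimes A)^{\mathrm u}$ defines an $(\Ot\otimes D,\Lambda)$-respecting map. By the first relation, \eqref{eq:span} and \eqref{eq:sub}, its twisted crossed product is $\Ot\otimes C$.
\end{proof}

\begin{Rem}
The proof works with any unital \Cs-algebra containing a Cuntz pair in place of $\Ot$. If $D$ itself contains a Cuntz pair, then $C$ splits with no tensor factor: take $Y_s:=C_s$, choose the $T_i$ in $D$, and use $\sum_iT_ix_i$ and $\sum_iT_iy_i$ in \eqref{eq:col}.
\end{Rem}

\begin{Rem}
As in Remark 3.4 of \cite{Suz}, it is enough that $\Ot\otimes B\subset\Ot\otimes A$ be centrally $\Gamma$-free. In that case Lemma \ref{Lem:coeff} gives $1\otimes\E_s(c)\tilde s\in\Ot\otimes C$ for $c\in C$. Slicing by a state of $\Ot$ gives $\E_s(c)\tilde s\in C$, which is all that \eqref{eq:span} requires.
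\end{Rem}

\section{Twisted and non-unital case}\label{section:general}

In this section we prove Theorem \ref{Thmint:B}. The proof in Section \ref{section:proof} did not use $\fw=1$, so it covers all cocycle actions on unital algebras. We therefore assume that $A$ is non-unital. Since $B\subset A$ is non-degenerate, the simple algebra $D$ is then non-unital and $\sigma$-unital.

We keep the notation \eqref{eq:def}, and note that \eqref{eq:span} still holds. We regard $\Ot$ and $\cM(\cA)$ as commuting subalgebras of $\cM(\Ot\otimes\cA)$. The unitaries will be found in the strictly closed subspaces
\[M_s:=\{m\in\cM(\Ot\otimes\cA):mY_e\cup Y_em\subset Y_s\}\supset Y_s.\]
An approximate unit of $Y_e$ is also one for $\Ot\otimes\cA$. Inserting it between the two factors of a product, we get $M_sY_t\cup Y_sM_t\subset Y_{st}$, and
\[M_s(\Ot\otimes A)\cup(\Ot\otimes A)M_s\subset(\Ot\otimes A)\tilde s.\]
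By the first inclusion, $(M_s)_{s\in\Gamma}$ is graded. By the second, and since $\tilde s$ normalizes $\Ot\otimes A$,
\begin{equation}\label{eq:mult}
M_s\tilde s^\ast\subset\cM(\Ot\otimes A).
\end{equation}
Moreover $M_e=\cM(Y_e)$ contains $(S_1,S_2)$. To apply Lemma \ref{Lem:pair}, it remains to find isometries. For this we replace \eqref{eq:col} by a series, in the manner of Brown's proof of the stable isomorphism theorem \cite{Bro}.

\begin{Lem}\label{Lem:isom}
For every $s\in\Lambda$, the space $M_s$ contains an isometry.
\end{Lem}
\begin{proof}
Fix a strictly positive contraction $h\in D$; it is strictly positive in $\Ot\otimes\cA$ as well. Fix also positive elements $f_1,f_2,\ldots\in D$ whose partial sums form a contractive approximate unit. We first find $z_n\in Y_s$, for $n\geq1$, with
\begin{equation}\label{eq:zn}
\|z_n^\ast z_n-f_n\|\leq2^{-n-1},\qquad\|hz_n\|\leq2^{1-n}.
\end{equation}

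Put $k:=(h-2^{-n})_+$ and $g:=h(2^{-n}-h)_+$. Both belong to $D$, and $kg=0$. As $D$ is non-unital, the spectrum of $h$ accumulates at $0$, so $g\neq0$. The nonzero ideal $\spa C_sC_s^\ast$ is dense in $D$, so the right $D$-module $Z:=gC_s\subset C_s$ is nonzero. Hence the ideal $\spa Z^\ast Z$ is dense in $D$ too.

Approximate $f_n^{1/2}$ by a finite sum $c=\sum_ix_i^\ast y_i$ with $x_i,y_i\in Z$, so closely that $\|c^\ast c-f_n\|\leq2^{-n-1}$. Define $x,y$ by \eqref{eq:col}, and set
\[z_n:=(xx^\ast)^{1/2}y\in Y_s.\]
Then $z_n^\ast z_n=c^\ast c$, which gives the first estimate and $\|z_n\|\leq2$. From $kx=0$ we get $kz_n=0$. Since $\|h-k\|\leq2^{-n}$, the second estimate follows.

For $0\leq m<n$, put $z_{m,n}:=\sum_{m<j\leq n}T_jz_j\in Y_s$. The isometries $T_j$ have orthogonal ranges and commute with $h$. So \eqref{eq:zn} gives
\[\Big\|z_{m,n}^\ast z_{m,n}-\sum_{m<j\leq n}f_j\Big\|\leq2^{-m-1},\qquad\|hz_{m,n}\|\leq2^{1-m}.\]
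Thus the $z_{m,n}$ are uniformly bounded, and both $z_{m,n}h$ and $hz_{m,n}$ tend to $0$ as $m\to\infty$, uniformly in $n$. As $h$ is strictly positive, $\sum_jT_jz_j$ converges strictly to some $z\in M_s$. The case $m=0$ yields $\|z^\ast z-1\|\leq1/2$. Hence $z^\ast z$ is invertible in $M_e$, and $z(z^\ast z)^{-1/2}$ is an isometry in $M_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thmint:B}]
By Lemmas \ref{Lem:isom} and \ref{Lem:pair}, there are unitaries $U_s\in M_s$ for $s\in\Lambda$, and we take $U_e=1$. For $s,t\in\Lambda$ we have $\{0\}\neq U_sU_tY_e\subset Y_{st}$, so $\Lambda$ is a subgroup. The relations \eqref{eq:rel} follow from the grading as before. By \eqref{eq:mult}, $\fu_s:=U_s\tilde s^\ast$ lies in $\cM(\Ot\otimes A)^{\mathrm u}$. Hence $\fu$ is $(\Ot\otimes D,\Lambda)$-respecting, and \eqref{eq:span} and \eqref{eq:sub} give
\[\Ot\otimes C=\cspa\{Y_eU_s:s\in\Lambda\}=(\Ot\otimes D)\rca{{}^\fu\alpha,{}^\fu\fw}\Lambda.\qedhere\]
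\end{proof}

\begin{thebibliography}{99}

\bibitem{Bro} L.~G.~Brown, \emph{Stable isomorphism of hereditary subalgebras of \Cs-algebras}, Pacific J. Math. {\bf 71} (1977), 335--348.

\bibitem{BO} N.~P.~Brown, N.~Ozawa, \emph{\Cs-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics {\bf 88}, Amer. Math. Soc., 2008.

\bibitem{CS} J.~Cameron, R.~R.~Smith, \emph{A Galois correspondence for reduced crossed products of simple \Cs-algebras by discrete groups}, Canad. J. Math. {\bf 71} (2019), 1103--1125.

\bibitem{CN} J.~Crann, M.~Neufang, \emph{A non-commutative Fej\'er theorem for crossed products, the approximation property, and applications}, arXiv:1901.08700.

\bibitem{Cun} J.~Cuntz, \emph{K-theory for certain \Cs-algebras}, Ann. of Math. (2) {\bf 113} (1981), 181--197.

\bibitem{GK} L.~Ge, R.~Kadison, \emph{On tensor products of von Neumann algebras}, Invent. Math. {\bf 123} (1996), 453--466.

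\bibitem{HK} U.~Haagerup, J.~Kraus, \emph{Approximation properties for group \Cs-algebras and group von Neumann algebras}, Trans. Amer. Math. Soc. {\bf 344} (1994), 667--699.

\bibitem{ILP} M.~Izumi, R.~Longo, S.~Popa, \emph{A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras}, J. Funct. Anal. {\bf 155} (1998), 25--63.

\bibitem{KM} B.~K.~Kwa\'sniewski, R.~Meyer, \emph{\Cs-irreducible regular inclusions, Galois correspondence and aperiodicity}, arXiv:2609.27518.

\bibitem{PR} J.~A.~Packer, I.~Raeburn, \emph{Twisted crossed products of \Cs-algebras}, Math. Proc. Cambridge Philos. Soc. {\bf 106} (1989), 293--311.

\bibitem{Pel} A.~Pe{\l}czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. {\bf 19} (1960), 209--228.

\bibitem{Rorbook} M.~R{\o}rdam, \emph{Classification of nuclear, simple \Cs-algebras}, Encyclopaedia Math. Sci. {\bf 126}, Springer, 2002, 1--145.

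\bibitem{RorIrr} M.~R{\o}rdam, \emph{Irreducible inclusions of simple \Cs-algebras}, Enseign. Math. {\bf 69} (2023), 275--314.

\bibitem{Suz17} Y.~Suzuki, \emph{Group \Cs-algebras as decreasing intersection of nuclear \Cs-algebras}, Amer. J. Math. {\bf 139} (2017), 681--705.

\bibitem{SuzCMP} Y.~Suzuki, \emph{Complete descriptions of intermediate operator algebras by intermediate extensions of dynamical systems}, Comm. Math. Phys. {\bf 375} (2020), 1273--1297.

\bibitem{Suz} Y.~Suzuki, \emph{Crossed product splitting of intermediate operator algebras via $2$-cocycles}, arXiv:2406.00304.

\bibitem{Zac01} J.~Zacharias, \emph{Splitting for subalgebras of tensor products}, Proc. Amer. Math. Soc. {\bf 129} (2001), 407--413.

\bibitem{Zac06} J.~Zacharias, \emph{On the invariant translation approximation property for discrete groups}, Proc. Amer. Math. Soc. {\bf 134} (2006), 1909--1916.

\bibitem{Zha} S.~Zhang, \emph{Certain \Cs-algebras with real rank zero and their corona and multiplier algebras. Part I}, Pacific J. Math. {\bf 155} (1992), 169--197.

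\bibitem{Zsi} L.~Zsid\'o, \emph{A criterion for splitting \Cs-algebras in tensor products}, Proc. Amer. Math. Soc. {\bf 128} (2000), 2001--2006.

\end{thebibliography}

\end{document}
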